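\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\sectionname}{Part}
\newtheorem{theorem1}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remarks*}{Remarks}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\R}{\mathrm{R}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ad}{\mathrm{ad}}

\title[Semisimple groups under inseparable extensions]{Isotropy of semisimple groups under purely inseparable extensions}
\author{Claude}
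\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G15; Secondary 11E72, 14L15, 14M17}

\begin{document}

\begin{abstract}
An anisotropic semisimple group over a field of characteristic $p$ may become isotropic over a purely inseparable extension. We determine the Dynkin types for which this happens: they are those for which $p$ lies in Serre's set $S(\Phi)$ of torsion primes. For all other $p$ we show that a semisimple group, even over a local ring, is isomorphic to one of its own Frobenius twists, and that its torsors are invariant under universal homeomorphisms. This settles the purely inseparable case of Serre's injectivity question. For each $p\in S(\Phi)$ we construct a counterexample from an elliptic automorphism of the root system.

In the second part we answer questions of Brion, Maccan and Srimathy on complete homogeneous varieties with non-smooth stabilisers. We find when such a variety can have rational points, none of them fixed by a smooth parabolic subgroup. For $p\geq5$ we give a criterion for a rational point to exist. Finally, we show that classifying the rational orbits is a wild problem.
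\end{abstract}

\maketitle

\section*{Introduction}

Suppose that $G$ is a semisimple group over a field $k$ of characteristic $p>0$. A purely inseparable extension of $k$ is invisible to Galois groups, but it need not be invisible to $G$: it may split a division algebra of degree $p$, for instance. The recent work of Brion, Maccan and Srimathy \cite{BMS} on complete homogeneous $G$-varieties brings out a geometric consequence. They construct such varieties which have rational points, although no rational point has a stabiliser containing a smooth parabolic subgroup. Their examples come from division algebras of degree $p$ and from quadratic forms in characteristic $2$. At the end of their introduction they predict that the phenomenon is confined to small characteristics, perhaps in relation to the Coxeter number, and they leave open the problem of finding the precise conditions under which it occurs.

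The answer turns out to be given by a familiar list. To an irreducible root system $\Phi$, Serre \cite[\S2.2]{Ser} attaches the following set of primes.
\[
\begin{array}{c|c|c|c|c}
\Phi & A_n & B_n,\ C_n,\ D_n\ (n\geq5),\ G_2 & D_4,\ F_4,\ E_6,\ E_7 & E_8\\ \hline
S(\Phi) & \text{divisors of }2(n+1) & 2 & 2,3 & 2,3,5
\end{array}
\]
For reducible $\Phi$ one takes the union over the components, and $S(G)$ means $S(\Phi)$ for the absolute root system $\Phi$ of $G$. For a power $q$ of $p$, write $G^{(q)}$ for the base change of $G$ along $x\mapsto x^q$. We prove:

\begin{theorem1}\label{main}
Fix an irreducible root system $\Phi$ and a prime $p$. Let $k$ range over the fields of characteristic $p$, let $K/k$ range over their purely inseparable extensions, and let $G$ range over the semisimple $k$-groups of type $\Phi$. The following are equivalent.
\begin{enumerate}
\item[(i)] $p\notin S(\Phi)$.
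\item[(ii)] There is a power $q>1$ of $p$ such that $G^{(q)}\cong G$ always holds.
\item[(iii)] $G$ and $G_K$ always have the same Tits index.
\item[(iv)] $G_K$ is anisotropic whenever $G$ is.
\item[(v)] $H^1(k,G)\to H^1(K,G)$ is always bijective.
\item[(vi)] Every complete homogeneous $G$-variety with a $k$-point has a $k$-point whose stabiliser contains a smooth parabolic $k$-subgroup.
\end{enumerate}
\end{theorem1}

\begin{remarks*}
(1) Every prime in $S(\Phi)$ is at most the Coxeter number, so the prediction of \cite{BMS} is correct. But the Coxeter number is not the deciding invariant. Nothing goes wrong for $E_8$ with $p=7$, or for orthogonal groups of any rank with $p=5$.

(2) Serre \cite[\S2.4]{Ser} asked whether $H^1(k,G)\to\prod H^1(k_i,G)$ is injective when the greatest common divisor of the degrees $[k_i:k]$ is prime to $S(G)$. The classical result in this direction is that of Bayer-Fluckiger and Lenstra \cite{BL} on hermitian forms. We obtain a positive answer for a purely inseparable extension, in all types. Likewise we obtain the purely inseparable case of the question whether an anisotropic involution stays anisotropic over an extension of odd degree, for which see \cite{BQ} and Corollary~\ref{involutions}. We have nothing to say about separable extensions.

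(3) Our starting point is the theorem of Chernousov, Gille and Reichstein \cite{CGR} that $G$-torsors reduce to a fixed finite subgroup, and Lemma~\ref{reduce} is a version of their argument. Their subgroup is \'etale if $p$ does not divide the order of the Weyl group. We show that an \'etale subgroup will do as soon as $p\notin S(G)$. The use we make of this is that Frobenius has finite order on a finite \'etale group scheme.
\end{remarks*}

The paper has two parts. Part~\ref{parti} proves that (i)--(v) are equivalent. The positive half needs no more than a local base ring, and we establish it in the following form.

\begin{theorem1}\label{local}
Let $R$ be a local $\F_p$-algebra and $G$ a semisimple $R$-group scheme with $p\notin S(G)$. Then $G^{(q)}\cong G$ for a power $q>1$ of $p$ depending only on $p$ and the root system. Moreover, $H^1(R,G)\to H^1(R',G)$ is bijective whenever $\Spec R'\to\Spec R$ is a universal homeomorphism.
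\end{theorem1}

Part~\ref{partii} concerns homogeneous varieties. Proposition~\ref{groupwise} says, for an individual $G$, exactly when the property in (vi) holds, and this completes the proof of Theorem~\ref{main}. The examples of \cite{BMS} have the further feature that $G$ acts faithfully. For $p\geq5$ we show that faithful examples exist only in type $A_{n-1}$ with $p$ a proper divisor of $n$; see Proposition~\ref{faithful}. We then turn to the other questions raised in \cite{BMS}, on the existence of rational points (Proposition~\ref{points}) and on rational orbits and the smooth parts of their stabilisers (Proposition~\ref{wild}). Propositions~\ref{faithful} and~\ref{points} assume $p\geq5$, and we do not settle their analogues for $p=2,3$. Theorems~\ref{main} and~\ref{local} cover all primes.

\section{Frobenius periodicity and the proof of Theorem \ref{local}}\label{parti}

\subsection{Preliminaries}

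We refer to \cite{SGA3} for group schemes and to \cite{Bor,Tit} for the theory over a field. Torsors and quotients are taken in the fppf topology.

\begin{center}\framebox{All rings and fields have characteristic $p$, and $q$ is a power of $p$.}\end{center}

\subsubsection{Frobenius twists}\label{twists}
For an $R$-scheme $X$, let $F_X\colon X\to X^{(q)}$ be the relative Frobenius morphism. Base change along $r\mapsto r^q$ gives a map
\[\sigma_q\colon H^1(R,G)\to H^1(R,G^{(q)}).\]
If $E$ is a $G$-torsor then $F_E\colon E\to E^{(q)}$ is equivariant along $F_G$. Hence $\sigma_q$ is also the map induced by the homomorphism $F_G$.

A \emph{$q$-Frobenius endomorphism} of a smooth group $G$ is an endomorphism $\varphi=\alpha\circ F_G$, where $\alpha\colon G^{(q)}\to G$ is an isomorphism. Since $F_G$ is faithfully flat, $\alpha$ is determined by $\varphi$. So being a $q$-Frobenius endomorphism is an \'etale-local property. A group defined over $\F_p$ has a standard $p$-Frobenius endomorphism, which we denote by $F$.

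Let $R_\perf$ be the colimit of $R\to R\to\cdots$ along $p$-th powers. A universal homeomorphism induces an isomorphism of these perfections \cite[Lem.~3.8]{BS}. Also $H^1(-,G)$ commutes with filtered colimits of rings when $G$ is affine and finitely presented.

\subsubsection{Maximal tori}\label{tori}
Let $R$ be local and $G$ semisimple over $R$. Then $G$ has a maximal torus $T$ \cite[XIV, 3.20]{SGA3}. The pair $(G,T)$ is \'etale-locally isomorphic to a split pair $(G_0,T_0)$ defined over $\F_p$. We have $\Aut(G_0)=G_0^\ad\rtimes\Gamma$, where $\Gamma$ is the finite constant group of pinned automorphisms \cite[XXIV, 1.3]{SGA3}.

The stabiliser of $T_0$ in $\Aut(G_0)$ is an extension of $\Lambda:=W\rtimes\Gamma$ by $T_0^\ad$. Here $W$ is the Weyl group, and $\Lambda\subseteq\Aut(\Phi)$ is the automorphism group of the root datum. Every element of $\Lambda$ lifts to an $\F_p$-point of this stabiliser, and every element of $W$ lifts to an $\F_p$-point of $N_{G_0}(T_0)$. The torus $T$ is the twist of $T_0$ by a $\Lambda$-torsor.

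\subsubsection{Ranks}
Let $G$ be semisimple over a field $k$. Choose a maximal split torus $T_s$ and a minimal parabolic $k$-subgroup $P_0$ with Levi subgroup $Z_G(T_s)$. The derived group $M$ of $Z_G(T_s)$ is the anisotropic kernel of $G$.

\begin{lemma}\label{rank}
Let $K/k$ be purely inseparable.
\begin{enumerate}
\item[(i)] If $G^{(q)}\cong G$ for some $q>1$, then $\rk_KG=\rk_kG$.
\item[(ii)] If $\rk_KG=\rk_kG$, then $G$ and $G_K$ have the same Tits index, and every parabolic $K$-subgroup is $G(K)$-conjugate to one defined over $k$.
\item[(iii)] If $\rk_KG>\rk_kG$, then $M_K$ is isotropic and $(P_0)_K$ is not minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism $k^{1/q^j}\to k$, $x\mapsto x^{q^j}$, carries $G_{k^{1/q^j}}$ to $G^{(q^j)}\cong G$. So the rank over each $k^{1/q^j}$ is $\rk_kG$. The same then holds over their union $k_\perf$, which contains $K$. This proves (i).

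The split rank of a torus depends only on the Galois action on its characters, so it is the same over $k$ and $K$. Applying this to the connected centre of $Z_G(T_s)$ gives $\rk_KG=\rk_kG+\rk_KM$, whence (iii). In case (ii), $T_s$ remains maximal split and $P_0$ remains minimal. The index and the standard parabolic subgroups are read off from these and the Galois action, and every parabolic $K$-subgroup is conjugate to a standard one.
\end{proof}

\subsection{Cohomology of maximal tori}

Write $Q$ for the root lattice of $\Phi$. One case has to be set aside for now.

\begin{center}\framebox{In this subsection $p\notin S(\Phi)$, and $\Phi$ has no component $G_2$ if $p=3$.}\end{center}

\begin{lemma}\label{permutation}
A Sylow $p$-subgroup of $\Aut(\Phi)$ permutes a basis of a sublattice $L\subseteq Q$ of index prime to $p$.
\end{lemma}

\begin{proof}
The group $\Aut(\Phi)$ is a product of wreath products $\Aut(\Phi_i)\wr S_{n_i}$ with $\Phi_i$ irreducible. If $\Pi_i$ is a Sylow $p$-subgroup of $\Aut(\Phi_i)$, then $\prod\Pi_i\wr S_{n_i}$ has index prime to $p$. So we may assume $\Phi$ irreducible. Note that $p$ is odd, and that there is nothing to prove if $p\nmid|\Aut(\Phi)|$. This disposes of $D_4$, $F_4$ and $G_2$.

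In type $A_{n-1}$ we have $p\nmid n$, so $S_{n-1}$ contains a Sylow $p$-subgroup. It permutes the basis $e_i-e_n$ of $Q$. In types $B_n$, $C_n$ and $D_n$ with $n\neq4$ in the last case, $S_n$ contains a Sylow $p$-subgroup. It permutes the vectors $2e_i$, which span a sublattice of $2$-power index.

There remain $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. In each case $p$ divides $|\Aut(\Phi)|$ exactly once and $\Phi$ has a subsystem of type $A_p$. Let $Q'$ be the lattice of this subsystem. A $p$-cycle in its Weyl group $S_{p+1}$ generates a Sylow $p$-subgroup. This cycle permutes the basis $e_i-e_{p+1}$ of $Q'$ and fixes $Q'^\perp\subseteq Q$ pointwise. The index of $Q'\oplus Q'^\perp$ in $Q$ divides the discriminant $p+1$ of $Q'$.
\end{proof}

\begin{cor}\label{exponent}
There is an integer $m$ prime to $p$, depending only on $\Phi$ and $p$, which kills $H^1(R,T)$ for every maximal torus $T$ of every semisimple group with root system $\Phi$ over every local ring $R$.
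\end{cor}

\begin{proof}
Let $c$ be the index of $L$ in the weight lattice. It is prime to $p$, since the primes dividing the index of $Q$ in the weight lattice lie in $S(\Phi)$. Let $m$ be the product of $c$ and the prime-to-$p$ part of $|\Aut(\Phi)|$.

Put $X=X^*(T_0)$, and let $\Pi$ be a Sylow $p$-subgroup of $\Lambda$. After replacing $L$ by a conjugate we may assume that $\Pi$ permutes a basis of $L$. Consider the $\Lambda$-homomorphisms
\[X\longrightarrow\Z\Lambda\otimes_{\Z\Pi}L\longrightarrow X,\qquad
x\mapsto\sum_{g\in\Lambda/\Pi}g\otimes c\,g^{-1}x,\qquad g\otimes l\mapsto gl.\]
The middle term is a permutation lattice, and the composite is multiplication by $c[\Lambda:\Pi]$, which divides $m$. On twisting, we find that the $m$-th power map of $T$ factors through $\R_{R_1/R}(\Gm)$ for a finite \'etale $R$-algebra $R_1$. But $R_1$ is semilocal, so $H^1(R,\R_{R_1/R}(\Gm))=\mathrm{Pic}(R_1)=0$.
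\end{proof}

\subsection{Reduction to the fixed points of Frobenius}

\begin{lemma}\label{reduce}
Let $N$ be an extension of a finite \'etale $R$-group $\overline N$ by a torus $T$. Let $\varphi$ be an endomorphism of $N$ which restricts to $t\mapsto t^q$ on $T$, and suppose that the fixed subgroup $N^\varphi$ maps onto $\overline N$. Let $E$ be an $N$-torsor and put $T_E=E\times^NT$. If $(q^e-1)/(q-1)$ kills $H^1(R,T_E)$, then $E$ reduces to $N^{\varphi^e}$.
\end{lemma}

\begin{proof}
For each $j\geq1$ we have $N=T\cdot N^{\varphi^j}$ and $T\cap N^{\varphi^j}=T[q^j-1]$. So $N/N^{\varphi^j}$ is a torsor under $T/T[q^j-1]$ by left multiplication. It follows that $E/N^{\varphi^j}$ is a torsor under $T_E/T_E[q^j-1]$, and we identify this group with $T_E$ by the $(q^j-1)$-th power map.

The projection $E/N^\varphi\to E/N^{\varphi^e}$ is equivariant along the $(q^e-1)/(q-1)$-th power map of $T_E$. Hence $E/N^{\varphi^e}$ is a trivial torsor. A section of it is a reduction of $E$.
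\end{proof}

\begin{prop}\label{periodic}
Let $R$ be local and $G$ a semisimple $R$-group with $p\notin S(G)$. There is a power $q>1$ of $p$, depending only on $p$ and $\Phi$, such that $G^{(q)}\cong G$ and $\sigma_q\colon H^1(R,G)\to H^1(R,G^{(q)})$ is bijective.
\end{prop}

\begin{proof}
Assume first that Corollary~\ref{exponent} applies, and let $m$ be as given there. Choose $q=p^e>1$ with $q\equiv1\pmod{m(p-1)}$. Let $T$ be a maximal torus of $G$ and let $N_0$ be the stabiliser of $T_0$ in $\Aut(G_0)$.

The isomorphisms $(G_0,T_0)\to(G,T)$ form an $N_0$-torsor. The corresponding twist of $T_0^\ad$ is a maximal torus of $G^\ad$. By \S\ref{tori}, the endomorphism $F$ of $N_0$ satisfies the hypotheses of Lemma~\ref{reduce}, with $p$ in place of $q$. So our torsor reduces to $N_0^{F^e}$. This group acts on $G_0$ by automorphisms commuting with $F^e$, because the action is defined over $\F_p$. Therefore $F^e$ twists to a $q$-Frobenius endomorphism $\varphi=\alpha\circ F_G$ of $G$, and $(G,T,\varphi)$ is \'etale-locally isomorphic to $(G_0,T_0,F^e)$. In particular $G^{(q)}\cong G$.

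Now let $E$ be a $G$-torsor and put $N=N_G(T)$. The quotient $E/N$ is the scheme of maximal tori of the twist of $G$ by $E$. It has an $R$-point by \S\ref{tori}, so $E$ reduces to an $N$-torsor. The pair $(N,\varphi)$ satisfies the hypotheses of Lemma~\ref{reduce}, as one sees \'etale-locally. Choose $f\geq1$ with $q^f\equiv1\pmod{m(q-1)}$. Then $E$ reduces to $N^{\varphi^f}$, and so $\varphi^f_*E\cong E$. Since $f$ is independent of $E$, the map $\varphi_*=\alpha_*\circ\sigma_q$ is a permutation of $H^1(R,G)$. Thus $\sigma_q$ is bijective.

It remains to allow components of type $G_2$ when $p=3$. The root and weight lattices of $G_2$ coincide, so $G=G'\times\R_{R_1/R}(H)$. Here $G'$ is covered by the argument above, $R_1$ is finite \'etale over $R$, and $H$ has type $G_2$ over $R_1$ \cite[XXIV, \S5]{SGA3}. The relative Frobenius of an \'etale algebra is an isomorphism. So Weil restriction and the bijection $H^1(R,\R_{R_1/R}(H))=H^1(R_1,H)$ are both compatible with Frobenius twists. It therefore suffices to treat $H$ over the semilocal ring $R_1$, for every power $q$ of $3$.

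The split group $H_0$ of type $G_2$ is its own automorphism group, and $H_0$-torsors correspond to octonion algebras \cite[App.~B]{Con}. Over a semilocal ring containing $\frac12$, a non-degenerate quadratic form of positive rank represents a unit, by the Chinese remainder theorem. Applying this three times shows that every octonion algebra is obtained from $R_1$ by three Cayley--Dickson doublings; see \cite{GPR}. In other words, every $H_0$-torsor reduces to the subgroup $\mu_2^3$ which changes the signs of the three generators.

Now $F$ is the identity on $\mu_2^3$, so $\sigma_q$ is the identity on $H^1(R_1,H_0)$. Hence $H^{(q)}\cong H$. The twisting bijections of $H^1(R_1,H)$ and $H^1(R_1,H^{(q)})$ with $H^1(R_1,H_0)$ commute with $\sigma_q$, so $\sigma_q$ is bijective for $H$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The first assertion is contained in Proposition~\ref{periodic}. The set $H^1(R_\perf,G)$ is the colimit of
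\[H^1(R,G)\xrightarrow{\sigma_q}H^1(R,G^{(q)})\xrightarrow{\sigma_q}H^1(R,G^{(q^2)})\longrightarrow\cdots,\]
and each arrow is bijective by the proposition. So $H^1(R,G)\to H^1(R_\perf,G)$ is bijective. The ring $R'$ is again local, so the same holds for it, and $R_\perf=R'_\perf$.
\end{proof}

\begin{remark}
One cannot replace $\Spec R$ by an arbitrary scheme. On the projective line, Frobenius pull-back sends $\mathcal O(n)\oplus\mathcal O(-n)$ to $\mathcal O(pn)\oplus\mathcal O(-pn)$, so it is not surjective on $\mathrm{SL}_2$-torsors.
\end{remark}

We record two consequences.

\begin{cor}\label{involutions}
Let $p$ be odd and let $(A,\tau)$ be a central simple algebra with involution, of either kind, whose centre is a field with fixed field $k$. Suppose $p\nmid\ind A$, as is automatic for the first kind. If $\tau$ is anisotropic, then it stays anisotropic over every purely inseparable extension $K/k$.
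\end{cor}

\begin{proof}
We may take $K/k$ finite. The involution is adjoint to a hermitian or skew-hermitian form $h$ over a division algebra $D$. Since $p\nmid\ind A$, the algebra $D_K$ is still a division algebra. Adding a hyperbolic plane to $h$ raises the degree of $A$ by $2\ind A$, which is prime to $p$. So we can add hyperbolic planes until the degree is at least $9$ and prime to $p$.

The special isometry group $G$ of the resulting form is semisimple with $p\notin S(G)$, and its rank is the Witt index of the form. By Theorem~\ref{local} and Lemma~\ref{rank}(i), this Witt index is the same over $k$ and $K$. Hence so is that of $h$.
\end{proof}

\begin{cor}
Let $R$ be a local domain admitting a universal homeomorphism $\Spec R'\to\Spec R$ with $R'$ regular. If $G$ is semisimple over $R$ and $p\notin S(G)$, then every generically trivial $G$-torsor is trivial.
\end{cor}

\begin{proof}
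Generically trivial torsors under reductive groups are trivial over regular local rings containing a field \cite{FP,Pan}. Apply this to $R'$ and use Theorem~\ref{local}.
\end{proof}

\subsection{Examples at the torsion primes}

Our counterexamples are obtained by twisting a group over $\F_p$ by a generic torsor under a finite diagonalisable subgroup. This is a familiar device in the study of essential dimension and loop torsors \cite{RY,CS,GP}. Here the subgroup will be non-reduced.

\begin{lemma}\label{elliptic}
Let $\Phi$ be irreducible and $p\in S(\Phi)$. There is $w\in\Aut(\Phi)$ such that:
\begin{enumerate}
\item[(a)] $w$ fixes no non-zero vector of $Q$;
\item[(b)] no root lies in $(1-w)Q$;
\item[(c)] some root has $p$-power order in $Q/(1-w)Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p=2$, take $w=-1$. Every root belongs to a basis of $Q$, which gives (b), and the rest is clear.

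Let $p=3$ and $\Phi=F_4$, $E_6$ or $E_8$. There is a subsystem of full rank all of whose components have type $A_2$. The product $w$ of their Coxeter elements satisfies $1+w+w^2=0$. The long roots of $F_4$ form a system of type $D_4$, so $D_4$ has such an automorphism too. Then (a) holds, and $3=(1-w)(2+w)$ gives (c). Moreover $|(1-w)x|^2=3|x|^2$. The squared length of a root is at most twice the minimum on $Q\setminus\{0\}$, so (b) holds.

The remaining cases are $A_{n-1}$ with $p\mid n$, together with $(E_7,3)$ and $(E_8,5)$. Take a subsystem of full rank of type $A_{n-1}$, $A_5+A_2$ or $A_4+A_4$ respectively. Let $Q_i$ be the lattices of its components and $w$ the product of their Coxeter elements. Again (a) holds.

If $Q_i$ has type $A_{l-1}$, then $e_a-e_b\mapsto a-b$ induces an isomorphism $Q_i/(1-w)Q_i\cong\Z/l$, and no root maps to zero. One of the components has $p\mid l$, and there the root $e_{1+l/p}-e_1$ has order $p$. This gives (c).

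Suppose that $\alpha=(1-w)x$ is a root, with $x\in Q$. As $w$ is a product of reflections in roots of the subsystem, $\alpha$ lies in $\bigoplus Q_i$. Having norm $2$, it is a root of some $Q_i$. By (a), $x$ lies in $Q\cap\mathbb QQ_i$, which is an integral lattice containing $Q_i$ with finite index. Either $Q_i=Q$, or $Q_i$ has square-free discriminant $3$, $5$ or $6$. In both cases $x\in Q_i$, contrary to the previous paragraph. This gives (b).
\end{proof}

Take $w$ as in the lemma. Lift it to an $\F_p$-point of the stabiliser of $T_0$ in $\Aut(G_0)$, where $G_0$ is adjoint, and twist by the corresponding Galois cocycle. This gives an adjoint $\F_p$-group $H$ with a maximal torus $T$, on whose character lattice $Q$ the Galois group acts through $\langle w\rangle$.

Let $A\subseteq T$ be the finite subgroup with character group $Q/(1-w)Q$. The Galois action on this group is trivial, so $A\cong\mu_{n_1}\times\dots\times\mu_{n_r}$. Put
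\[k=\F_p(t_1,\dots,t_r),\qquad Y=\Spec\F_p(x_1,\dots,x_r),\qquad x_i^{n_i}=t_i.\]
Then $Y$ is an $A$-torsor over $k$. Let $G$ be the twist of $H_k$ by $Y$, with $A$ acting by conjugation.

\begin{prop}\label{counter}
The group $G$ is anisotropic over $k$ and isotropic over $k_\perf$. Moreover, $H^1(k,H)\to H^1(k_\perf,H)$ is not injective.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the projective $\F_p$-scheme of proper parabolic subgroups of $H$. If $G$ is isotropic, then the twist of $\mathcal P$ by $Y$ has a $k$-point. This is an $A$-equivariant morphism $Y\to\mathcal P$.

We apply the going-down argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}, which does not need $A$ to be reduced. Localise $\F_p[x_1,\dots,x_r]$ at the elements of $\F_p[t_1,\dots,t_r]$ which are not divisible by $t_r$. The result is a discrete valuation ring $\mathcal O$ with an action of $A$ and with residue field $\F_p(x_1,\dots,x_{r-1})$. By properness our morphism extends to $\Spec\mathcal O$. The extension is equivariant, because $A\times Y$ is schematically dense in $A\times\Spec\mathcal O$ and $\mathcal P$ is separated. Restrict to the closed point, which is $A$-stable, and repeat. After $r$ steps we have a proper parabolic $\F_p$-subgroup $P$ which is a point of the fixed scheme $Z=\mathcal P^A$.

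We claim that $T\subseteq P$, and to see this we work over $\overline\F_p$. The torus $T$ acts on $Z$. By (b) we have $\Lie(H)^A=\Lie(T)$. If $z\in Z$ corresponds to $P_z$, then the tangent space of $Z$ at $z$ is $(\Lie H/\Lie P_z)^A$. As $A$ is diagonalisable, this is the image of $\Lie(T)$. So $Z$ is smooth at $z$ and the $T$-orbit of $z$ is open. Since all orbits are open, all are closed, and hence complete. An orbit of a torus is affine, so each is a point. Thus $T$ normalises $P$, which proves the claim.

The sum of the roots of $T$ in the unipotent radical of $P$ is now a non-zero Galois-invariant character of $T$. This contradicts (a), so $G$ is anisotropic.

Write $A=A_p\times A'$ with $A_p$ infinitesimal and $A'$ \'etale, and accordingly $Y=Y_p\times_kY'$. By (c), some root is trivial on $A'$, so the reductive group $Z_H(A')^\circ$ is not a torus. It is quasi-split, being defined over a finite field, and so contains a copy of $\Gm$. Since $A'$ centralises this $\Gm$, the twist $G'$ of $H_k$ by $Y'$ is isotropic.

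Torsors under $\mu_{p^a}$ over a perfect field are trivial, so $Y_p$ becomes trivial over $k_\perf$. Hence the $H$-torsors induced by $Y$ and $Y'$ become isomorphic over $k_\perf$, and $G$ becomes isotropic there. These torsors are not isomorphic over $k$, because $G\not\cong G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, conditions (i)--(v)]
Theorem~\ref{local} shows that (i) implies (ii) and (v). By Lemma~\ref{rank}, (ii) implies (iii), and plainly (iii) implies (iv). By Proposition~\ref{counter}, each of (iv) and (v) implies (i).
\end{proof}

\section{Application to complete homogeneous varieties}\label{partii}

From now on $G$ is semisimple over a field $k$, with separable closure $k_s$. As in \cite{BMS}, a $G$-variety $X$ is \emph{homogeneous} if $G(\overline k)$ is transitive on $X(\overline k)$. The stabilisers need not be smooth. A \emph{parabolic subgroup scheme} is a subgroup scheme $P$ with $G/P$ complete.

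\begin{center}\framebox{The term `parabolic subgroup' is reserved for the smooth ones.}\end{center}

\subsection{Stabilisers of rational points}

Call a complete homogeneous $G$-variety \emph{exceptional} if it has a $k$-point, but no $k$-point has a stabiliser containing a parabolic $k$-subgroup.

\begin{prop}\label{groupwise}
There is an exceptional $G$-variety if and only if the rank of $G$ over $k_\perf$ exceeds its rank over $k$.
\end{prop}

\begin{proof}
Suppose that the ranks agree, and let $X=G/P$ be complete. Over $k_\perf$ the reduced subscheme $P_{\mathrm{red}}$ is a parabolic subgroup. By Lemma~\ref{rank}(ii) it is conjugate to the base change of a parabolic $k$-subgroup $P_1$. So $P_1$ fixes a point $y\in X(k_\perf)$.

Let $B$ be a Borel subgroup of $(P_1)_{k_s}$. It is split solvable and $X(k_s)\neq\emptyset$, so $B$ fixes a point of $X(k_s)$ by \cite[15.2]{Bor}. On the other hand $X(\overline k)=(G/P_{\mathrm{red}})(\overline k)$ contains only one $B$-fixed point. Thus $y$ is rational over both $k_s$ and $k_\perf$, and hence over $k$. So $X$ is not exceptional.

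Suppose instead that the rank grows, say over $k^{1/q}$. By Lemma~\ref{rank}(iii), a minimal parabolic $k$-subgroup $P_0$ properly contains a parabolic $k^{1/q}$-subgroup. Equivalently, there is a parabolic $k$-subgroup $P_2\subsetneq P_0^{(q)}$ of $G^{(q)}$. Let $G$ act on $X=G^{(q)}/P_2$ through $F_G$. All stabilisers have dimension $\dim P_2<\dim P_0$, whereas every parabolic $k$-subgroup has dimension at least $\dim P_0$. So $X$ is exceptional.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Proposition~\ref{groupwise}, (iii) implies (vi), and (vi) implies (iv).
\end{proof}

For $p\geq5$, every parabolic subgroup scheme of $G$ has the form
\begin{equation}\label{structure}
P=\bigcap_i\,(F^{m_i})^{-1}(P_i),
\end{equation}
where $F^{m_i}\colon G\to G^{(p^{m_i})}$ is the relative Frobenius and $P_i$ is a proper parabolic $k$-subgroup of its target. This is due to Wenzel \cite{Wen} over $\overline k$ and to \cite{BMS} in general.

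\begin{prop}\label{faithful}
Let $p\geq5$ and let $\Phi$ be irreducible. Some group of type $\Phi$ over a field of characteristic $p$ acts faithfully on an exceptional variety if and only if $\Phi=A_{n-1}$ with $p\mid n$ and $n>p$.
\end{prop}

\begin{proof}
Suppose that $G$ acts faithfully on the exceptional variety $G/P$. Some $m_i$ in \eqref{structure} is zero, as otherwise the Frobenius kernel would act trivially. So $G$ is isotropic. By Proposition~\ref{groupwise} and Lemma~\ref{rank}(iii), both $G$ and its anisotropic kernel $M$ gain rank over $k_\perf$. Theorem~\ref{local} and Lemma~\ref{rank}(i) now give $p\in S(G)\cap S(M)$.

The first condition leaves only $A_{n-1}$ with $p\mid n$, and $E_8$ with $p=5$. If $n=p$, the components of $M$ have type $A_{l-1}$ with $l<p$, so $p\notin S(M)$. For an isotropic group of type $E_8$, the kernel $M$ is trivial or has type $E_7$, $D_7$, $E_6$, $D_6$ or $D_4$ \cite[Table II]{Tit}. So $5\notin S(M)$.

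Conversely, let $n=pr$ with $r\geq2$. Let $D$ be the cyclic division algebra over $k=\F_p(t)$ defined by the constant field extension of degree $p$ and the element $t$. It is split by $k^{1/p}$. The group $G=\PGL_r(D)$ has a proper minimal parabolic $k$-subgroup $P_0$, and $P_0^{(p)}$ properly contains a Borel $k$-subgroup $B$ of $G^{(p)}$. Put $P=P_0\cap F_G^{-1}(B)$. Over $\overline k$ its reduced subscheme is a Borel subgroup. So $G/P$ is complete, and it is exceptional because $\dim P<\dim P_0$. The action is faithful, since this is already so on $G/P_0$.
\end{proof}

\subsection{Existence of rational points}

Let $p\geq5$, and let $X$ be a complete homogeneous $G$-variety, now not assumed to have a $k$-point. Fix a Borel subgroup $B$ over $k_s$, with set of simple roots $\Delta$. For $\alpha\in\Delta$, let $P_\alpha\supseteq B$ be the maximal parabolic subgroup whose Levi subgroup omits $\alpha$.

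By \cite{BMS} we have $X_{k_s}=G_{k_s}/P$, where $P=\bigcap_{\alpha\in I}(F^{m_\alpha})^{-1}\big(P_\alpha^{(p^{m_\alpha})}\big)$. The subset $I\subseteq\Delta$ and the integers $m_\alpha\geq0$ are uniquely determined, and they are invariant under the Galois action on $\Delta$.

\begin{prop}\label{points}
The variety $X$ has a $k$-point if and only if each $\alpha\in I$ is a distinguished vertex in the Tits index of $G$ over $k^{1/p^{m_\alpha}}$. If $p\notin S(G)$, this holds if and only if all of $I$ is distinguished over $k$.
\end{prop}

\begin{proof}
Put $I_j=\{\alpha\in I\mid m_\alpha\leq j\}$ for $0\leq j\leq\max m_\alpha$. This set is Galois-stable, so the parabolic subgroups conjugate to $\bigcap_{\alpha\in I_j}P_\alpha$ form a $k$-variety $Y_j$. Over $k_s$ there is an equivariant morphism $X\to Y_j^{(p^j)}$, by the formula for $P$. It is unique, since it must send the $B$-fixed point to the $B$-fixed point. So it descends to $k$. The product morphism
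\[X\longrightarrow\prod_jY_j^{(p^j)}\]
is a closed immersion, because $P$ is exactly the stabiliser of the image of the base point.

A $k$-point of $Y_j^{(p^j)}$ is the same thing as a point of $Y_j(k^{1/p^j})$. Such a point exists if and only if $I_j$ is distinguished over $k^{1/p^j}$. This proves that the condition is necessary.

Suppose that the condition holds. A distinguished vertex stays distinguished over larger fields, so each $Y_j(k^{1/p^j})$ is non-empty. Every parabolic subgroup contains a minimal one. We can therefore choose points $P_{(j)}\in Y_j(k^{1/p^j})$ successively so that $P_{(0)}\supseteq P_{(1)}\supseteq\cdots$. These define a $k$-point of the product. They contain a common Borel subgroup over $\overline k$, so this point lies on the closed subvariety $X$.

The last sentence of the statement follows from Theorem~\ref{local} and Lemma~\ref{rank}.
\end{proof}

\subsection{Rational orbits}

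It is also asked in \cite{BMS} how to describe the orbits of $G(k)$ on $X(k)$, and the largest smooth subgroups of parabolic subgroup schemes. It is shown there that the number of orbits can be infinite. We finish by observing that, over any imperfect field, the first problem contains the classification of tuples of matrices, and the second involves every finite-dimensional algebra. There is no restriction on $p$.

\begin{prop}\label{wild}
Let $k$ be imperfect, let $d,r\geq1$ and let $q>4r+2$. Let $G=\PGL_{2d}$ act through Frobenius on $X=\mathrm{Gr}(d,2d)^{(q)}$.
\begin{enumerate}
\item[(i)] The set of simultaneous conjugacy classes of $r$-tuples of $d\times d$ matrices over $k$ injects into $G(k)\backslash X(k)$.
\item[(ii)] If $r=d$ and $C$ is any $d$-dimensional associative unital $k$-algebra, then $\mathrm{GL}_1(C)/\Gm$ is the largest smooth subgroup of the stabiliser of some point of $X(k)$.
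\end{enumerate}
\end{prop}

\begin{proof}
Identify $X(k)$ with the set of $d$-dimensional subspaces of $(k^{1/q})^{2d}$. Choose $s$ with $s^q\in k\setminus k^p$, so that $s$ has degree $q$ over $k$ and over $k_s$. To a tuple $(\theta_1,\dots,\theta_r)$ associate the graph of the matrix
\[\theta=\sum_{i=0}^rs^{r+1+i}\theta_i,\qquad\text{where }\theta_0=1.\]
A block matrix $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ over $k$ or $k_s$ maps the graph of $\theta'$ into that of $\theta$ if and only if
\[c+e\theta'=\theta a+\theta b\theta'.\]
All powers of $s$ in this equation have exponent less than $q$, so we may compare coefficients. The coefficients of $1$ and $s^{2r+2}$ give $c=b=0$. That of $s^{r+1}$ gives $e=a$. The remaining ones say that $a\theta'_i=\theta_ia$ for all $i$. This proves (i).

For (ii), identify $k^d$ with $C$ and let the $\theta_i$ be the right multiplications by a basis. The calculation shows that the stabiliser $P$ of the graph has $P(k_s)=(C\otimes k_s)^\times/k_s^\times$. These are the $k_s$-points of the smooth subgroup $\mathrm{GL}_1(C)/\Gm$ of $G$. The largest smooth subgroup of $P$ is the Zariski closure of $P(k_s)$ \cite[Lem.~C.4.1]{CGP}, and the result follows.
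\end{proof}

\end{document}
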